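# van Hove Singularities in the Local Approximation: Damping and Resistivity to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the low temperature damping rate $\Gamma$ and resistivity $\rho_{dc}$ of a Hubbard model with a van Hove singularity (vHs) at the Fermi level, within the local approximation and at arbitrary order in the skeleton expansion. Every diagram is controlled by the mean square of the noninteracting density of states (DOS), and at low energy the diagrams combine into a single three particle term. For the logarithmic vHs of the $t$–$t'$ band the effective mass is finite and $\rho_{dc}\propto T^2\ln^3(1/T)$, with an explicit coefficient. For a DOS $\propto|\epsilon|^{-1/3}$, where a linear resistivity has been reported, the mass diverges as $\sqrt{\ln(1/T)}$ and $\rho_{dc}\propto T/\sqrt{\ln(1/T)}$. We give the scaling function for this case, and the exponents for every divergence weaker than $|\epsilon|^{-1/2}$. None gives an asymptotically linear resistivity.

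---

Several correlated metals depart from a $T^2$ resistivity when a saddle point of the dispersion approaches the Fermi level. Photoemission finds such a point in the hole doped cuprates [1], and strain can push one through the Fermi level in Sr$_2$RuO$_4$ [2]. An ordinary saddle gives a logarithmic vHs. In tunable bilayers the saddle can be flattened further. The DOS then diverges as $|\epsilon|^{-\alpha}$, with $\alpha=1/4$ for a cusp and $\alpha=1/3$ for a "monkey saddle" [3]. One would like to know whether any of these singularities makes $\rho_{dc}$ linear in $T$.

Within the local approximation, or dynamical mean field theory [4], the existing answers disagree. Majumdar and Krishnamurthy [5] used an interpolative impurity solver for the logarithmic vHs. They found $\Gamma$ and $\rho_{dc}$ to be quasi-linear in $T$ above a crossover scale, which they left undetermined, and quadratic below it. From numerical renormalisation group data Žitko *et al.* [6] concluded that the quasiparticle weight vanishes, whereas Schmitt [7] found it finite and fitted $\Gamma\propto|\omega|^{3/2}$. For a power law DOS, Ref. [6] combined self-consistency with the perturbative exponent of the soft gap impurity [8] to propose $\Gamma\propto|\omega|^{2/(1+3\alpha)}$ in general. In a large $N$ lattice of Sachdev–Ye–Kitaev (SYK) dots, Haldar *et al.* [9] obtained this exponent for $\alpha>1/3$, and $2-3\alpha$ for $\alpha<1/3$. At the borderline $\alpha=1/3$, Zang *et al.* [10] reported an asymptotically linear $\rho_{dc}$ with $\omega/T$ scaling, and left the scaling function open.

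Here we treat all these cases together, for $\alpha<1/2$, with vertex corrections to the self-energy of arbitrary order. Let $E=\max(T,|\omega|)$, let $\Delta$ be the detuning of the Fermi level from the vHs, and let $u$ be the local vertex at zero frequency. Within the scheme specified below we obtain the following results.

*(i)* For a logarithmic vHs, $\Gamma\le CE^2\ln^3(1/E)$ at every doping. Neither a linear nor a $3/2$ power law can persist to low energy.

*(ii)* This bound is attained at the vHs, and the effective mass $m^*$ is finite. For the $t$–$t'$ band, as $T,\Delta\to0$, the resistivity per layer is

$$\rho_{dc}\simeq\frac{\hbar}{e^2}\,\frac{3}{16\pi^3}\,\frac{u^2T^2}{(t^2-4t'^2)^2}\,\ln^3\frac{t}{\max(T,|\Delta|)} .\tag{1}$$

*(iii)* At a monkey saddle the mass diverges as $\sqrt{\ln(1/E)}$, and $\rho_{dc}\propto T/\sqrt{\ln(1/T)}$. The quasiparticle width is independent of the interaction and of the band:

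$$\frac{\Gamma(\omega)}{m(E)}\simeq\frac{\pi T}{4\ln(1/E)}\,F(\omega/T).\tag{2}$$

Here $m(E)$ is the mass enhancement at energy $E$, and $F$ is given in Eq. (24).

*(iv)* At the other power law singularities $\rho_{dc}$ is of order $T^{2-3\alpha}$ for $\alpha<1/3$, and of order $T^{2/(1+3\alpha)}$ for $\alpha>1/3$. These exponents are those of Refs. [6,9]. What we add is that they hold to all orders in the Hubbard model, without a scaling ansatz.

We write $\simeq$ when the ratio of two quantities tends to one, and $\asymp$ when it stays between positive constants. The constants $C,c$ do not depend on $T$ or $\omega$. We set $\hbar$, $k_B$, the lattice spacing and (where it is not displayed) the hopping $t$ to one.

The Hamiltonian is

$$\hat H=\sum_{\vec k\sigma}(\epsilon_{\vec k}-\mu)c^\dagger_{\vec k\sigma}c_{\vec k\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},\tag{3}$$

with band energies measured from the vHs. The DOS per site and spin, $\rho_0$, has finite support and is bounded except at $\epsilon=0$, where

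$$\rho_0(\epsilon)\simeq N\ln\frac1{|\epsilon|}\qquad\text{or}\qquad\rho_0(\epsilon)\simeq\rho_s(\epsilon)\equiv N_{{\rm sgn}\,\epsilon}\,|\epsilon|^{-\alpha},\tag{4}$$

with $N,N_\pm>0$ and $0<\alpha<1/2$. We refer to the logarithm as $\alpha=0$. The local propagator is

$$G(z)=\int\frac{\rho_0(\epsilon)\,d\epsilon}{\zeta(z)-\epsilon},\qquad\zeta(z)=z+\mu-\Sigma(z),\tag{5}$$

and the interacting DOS is $\rho=-{\rm Im}\,G/\pi$. With $\Gamma(\omega)=-{\rm Im}\,\Sigma(\omega+i0)\ge0$, causality gives

$$\zeta(z)=z+\bar\mu+\int\frac{d\omega}{\pi}\,\Gamma(\omega)\left[\frac1{\omega-z}-\frac{\omega}{1+\omega^2}\right],\tag{6}$$

where the real constant $\bar\mu$ absorbs the Hartree shift. We define $\Delta={\rm Re}\,\zeta(iT)$. "At the vHs" will mean $\Delta=O(T)$.

The equations close on evaluating $\Gamma$ from the skeleton diagrams built with $G$. We keep all of these up to an arbitrary order $M\ge2$. Should the truncated sum be negative at some frequency, we replace it there by zero, so that the scheme is causal. We consider any family of paramagnetic solutions that has a limit as $T,\Delta\to0$, in the sense that $G(\omega)$ converges in mean square and $\Gamma(\omega)$ pointwise. The existence of this family is taken as given. We also require $u^2>0$, which is automatic for $M=2$, and for any $M$ at small enough $U$.

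The derivation holds for every $M$, but we do not prove that the series converges. The estimates on individual diagrams use only causality and the existence of the limit, so they hold for the exact propagator too. Applying our results to the exact impurity solution requires that these estimates, Eqs. (14) and (15) below, survive summation. This is the assumption that underlies the diagrammatic derivation of the ordinary $T^2$ law [11], and it can fail at strong coupling [12].

The conductivity has no vertex corrections in the local approximation [4], and is

$$\frac1{\rho_{dc}}=2\pi e^2\int d\omega\left(-\frac{\partial f}{\partial\omega}\right)\int d\epsilon\,\Phi(\epsilon)A^2(\epsilon,\omega).\tag{7}$$

Here $f$ is the Fermi function, $A=-{\rm Im}\,[\zeta(\omega)-\epsilon]^{-1}/\pi$, and $\Phi(\epsilon)$ is the zone average of $v_x^2\delta(\epsilon-\epsilon_{\vec k})$. The function $\Phi$ is bounded, and is continuous and positive at $\epsilon=0$. As usual we drop the thermally activated contribution from $|\omega|>E_0$, where $E_0$ is a small fixed energy.

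We first show that interactions cannot sharpen the vHs. Let $P_\zeta(\epsilon)={\rm Im}\,\zeta/(\pi|\zeta-\epsilon|^2)$, and define $H_q(\zeta)=\int P_\zeta\,\rho_0^q\,d\epsilon$ and $D=H_1$. Equation (5) says that $\rho(\omega)=D(\zeta(\omega))$. Fix $p>2$ with $p\alpha<1$. Let $d(r)$ equal $\ln(1/r)$ or $r^{-\alpha}$ for $r<1/2$, according to the case in Eq. (4), and let it be constant beyond. For $1\le q\le p$,

$$H_q(\zeta)^{1/q}\le C\,d(|\zeta|)\ \ \text{for all }\zeta,\qquad D(\zeta)\ge c\,d(|\zeta|)\ \ \text{for small }|\zeta| .\tag{8}$$

For a power law this follows from $\int P_\zeta|\epsilon|^{-\beta}d\epsilon={\rm Re}\,(-i\zeta)^{-\beta}/\cos(\pi\beta/2)$, valid for $0<\beta<1$. For the logarithm it follows on rescaling $\epsilon$ by $|\zeta|$.

Jensen's inequality gives $\rho(\omega)^q\le H_q(\zeta(\omega))$. Since $\zeta$ maps the upper half plane into itself, $H_q(\zeta(z))$ is a positive harmonic function of $z$. Such a function is at least the Poisson average of its boundary values, so

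$$\int P_{iE}(\omega)\,\rho(\omega)^q\,d\omega\le H_q(\zeta(iE)).\tag{9}$$

This is Littlewood's subordination principle [13]. On multiplying by $\pi E$ and letting $E\to\infty$ we get $\|\rho\|_2\le\|\rho_0\|_2$, where $\|h\|_q^q=\int|h|^qd\omega$. Hence $\|G\|_2^2=2\pi^2\|\rho\|_2^2$ is bounded independently of $U$, $T$ and doping.

At small $E$, put $r_E=|\zeta(iE)|$, $d_E=d(r_E)$ and $a_E(\omega)=\rho(\omega)e^{-|\omega|/4E}$. Since $e^{-|\omega|/4E}\le CEP_{iE}(\omega)$, Eqs. (8) and (9) give

$$\|a_E\|_q\le CE^{1/q}d_E .\tag{10}$$

Equation (6) implies $r_E\ge E$, so $d_E\le d(E)$.

These norms suffice to bound every diagram. A skeleton self-energy diagram with $n\ge2$ vertices has $2n-1$ internal lines. At least four lines, counting external legs, leave any nonempty proper subset of its vertices. The number is even, and if it were two or zero the diagram would have a self-energy insertion, or be reducible or disconnected. A partition of the vertices into $k\ge2$ groups is therefore crossed by at least $(4k-2)/2=2k-1$ lines.

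We now use the theorem of Tutte and Nash-Williams [14]: a graph has two line-disjoint spanning trees if every partition of its vertices into $k$ groups is crossed by at least $2k-2$ lines. It follows that, after *any* one line $l_0$ is removed, the remaining $2n-2$ lines split into two spanning trees.

Put a function $h_l\ge0$ on each line and fix the frequency of $l_0$. The frequencies on either tree can serve as the remaining loop variables, with unit Jacobian. We apply the Cauchy–Schwarz inequality to the products over the two trees, and evaluate each factor in its own tree's variables. Integration over the frequency of $l_0$ then gives

$$\int\prod_{\rm loops}d\omega\,\prod_lh_l(\omega_l)\le\|h_{l_0}\|_1\prod_{l\ne l_0}\|h_l\|_2 .\tag{11}$$

For a skeleton vertex diagram with four legs the same count gives $2k-2$, so all its lines split into two spanning trees. It is then bounded by $\prod_l\|h_l\|_2$. The diagram is linear in each propagator, and a change of the external frequencies only translates the propagators, which is a continuous operation in mean square. Each vertex diagram is therefore bounded, and *jointly continuous* in its external frequencies and in the propagator.

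We apply this to $\Gamma=\frac i2(\Sigma^>-\Sigma^<)$, using the real time rules [15]. Each vertex lies on one of two time branches, and the two external vertices lie on opposite branches. A line within a branch carries $\pm{\rm Re}\,G-i\pi\rho\tanh(\omega_l/2T)$, whose modulus is at most $|G|$. The other lines are "cut". Their number $j$ is odd and at least three, by the count above.

Let $\omega_l$ be the energy that a cut line carries across the cut, so that $\sum\omega_l=\omega$. The line has modulus $2\pi\rho(\pm\omega_l)$, times $f(-\omega_l)$ in $\Sigma^>$ or $f(\omega_l)$ in $\Sigma^<$. Since $f(-x)\le e^{-(|x|-x)/2E}$ for $E\ge T$, with $E=\max(T,|\omega|)$ we have

$$\prod_{\rm cut}f(\mp\omega_l)\le e^{1/2}\prod_{\rm cut}e^{-|\omega_l|/2E}.\tag{12}$$

Choose $l_0$ to be a cut line. By Eqs. (10)–(12), a term with $j$ cut lines is at most

$$C\|a_E\|_1\|a_E\|_2^{j-1}\le CE^2d_E^3\,(Ed_E^2)^{(j-3)/2}.\tag{13}$$

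Because $\alpha<1/2$, the factor $Ed_E^2\le Ed(E)^2$ vanishes as $E\to0$. At large $\omega$ we use $\|\rho\|_1=1$ and the bound on $\|\rho\|_2$ instead. Thus

$$\Gamma\le C\ \ \text{everywhere},\qquad\Gamma(\omega)\le CE^2d_E^3\le CE^2d(E)^3\ \ \text{for small }E.\tag{14}$$

The doping has not entered, and this proves *(i)*.

By Eq. (13) only $j=3$ matters at leading order. Each side of such a cut has four lines leaving it, and is therefore a connected skeleton vertex diagram. The sum of these terms is the second order diagram with its bare vertices replaced by the time ordered and anti-time ordered vertices.

Fix a large $K$. If some $|\omega_l|>KE$, Eq. (12) supplies a spare factor $e^{-K/4}$ in the bound (13). If all $|\omega_l|\le KE$, continuity shows that the two vertices tend, as $E\to0$, to their values at zero frequency and temperature. There the equal spin vertex vanishes by antisymmetry. The opposite spin vertices are $u$ and its conjugate, and we write $u^2$ for their product, kept to order $M$. The vertex bound gives $u^2=U^2[1+O(U)]$. Letting $E\to0$ and then $K\to\infty$,

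$$\Gamma(\omega)=\pi u^2\int d\omega_1d\omega_2\,\rho(\omega_1)\rho(\omega_2)\rho(-\omega_3)\,W+o(E^2d_E^3),\tag{15}$$

where $\omega_3=\omega-\omega_1-\omega_2$ and

$$W=\prod_{l=1}^3f(-\omega_l)+\prod_{l=1}^3f(\omega_l)=\frac{\cosh(\omega/2T)}{4\prod_l\cosh(\omega_l/2T)}.$$

For a regular DOS this is the familiar Fermi liquid formula [11]. We have shown that it needs no smoothness of $\rho$. No further use of diagrams is made below.

We next show that the first term of Eq. (15) dominates the error. For $E\ge T$, Eq. (6) gives

$$\begin{aligned}&{\rm Im}\,\zeta(iE)=E\,m(E),\qquad m(E)=1+\int\frac{d\omega}\pi\frac{\Gamma(\omega)}{\omega^2+E^2},\\&|{\rm Re}\,\zeta(iE)-\Delta|\le\int\frac{d\omega}\pi\frac{\Gamma(\omega)\,|\omega|\,E^2}{(\omega^2+T^2)(\omega^2+E^2)} .\end{aligned}\tag{16}$$

Suppose that $\Gamma$ is bounded and $\Gamma\le C\max(T,|\omega|)^s$, with $0<s<2$. Then the last integral is $O(E^s)$. Also $Em(E)$ is $O(E)$, $O(E\ln(1/E))$ or $O(E^s)$ for $s>1$, $s=1$ or $s<1$ respectively. By Eq. (14) we may take $s=2-3\alpha$, or $s=3/2$ for the logarithm. In every case $r_E\to0$ as $E,\Delta\to0$.

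Let $\chi(\zeta)$ be the integral of $P_\zeta$ over $|\epsilon|>Kr_E$. It is at least $1/2$ when $|\zeta|\ge Kr_E$, and at most $C/K$ at $\zeta(iE)$. The argument for Eq. (9), applied to $\chi$, shows that the frequencies in $[-E,E]$ with $|\zeta|>Kr_E$ have total length at most $CE/K$. At all other frequencies in this interval, Eq. (8) gives $\rho\ge c_Kd_E$.

Now take $\omega\ge0$, the other sign being symmetric. On the square $0\le\omega_1,\omega_2\le E/2$ we have $W\ge c$ and $|\omega_3|\le E$. The exceptional frequencies remove an area of at most $CE^2/K$ from this square. With $K$ large and fixed, Eqs. (14) and (15) therefore give

$$\Gamma(\omega)\asymp E^2d_E^3 .\tag{17}$$

We turn to the effective mass and the pinning of the vHs. Equation (6) can be rearranged as

$$\frac{\zeta(Ez)-{\rm Re}\,\zeta(iE)}{Em(E)}=z+(1+z^2)\int\frac{d\nu(x)}{x-z},\qquad d\nu=\frac{\Gamma(Ex)\,dx}{\pi Em(E)(1+x^2)},\tag{18}$$

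where $\nu$ has total weight $1-1/m(E)<1$. Suppose that $\Gamma(Ex)/Em(E)\to0$ uniformly for bounded $x$. For bounded $z$, the range $|x|>R$ contributes $O(1/R)$ to the integral. The range $|x|<R$ is the Cauchy transform of a function of vanishing mean square, and so vanishes in mean square on the real axis. Hence

$$\zeta(Ex)={\rm Re}\,\zeta(iE)+Em(E)\,[x+o(1)]\tag{19}$$

in mean square on bounded intervals of $x$.

After division by $r_E$, the linear function in Eq. (19) stays away from zero except on an arbitrarily short interval. Away from $\zeta=0$, the ratio $D(r_E\zeta)/d_E$ tends locally uniformly to a continuous function, by Eq. (4). So $\rho(Ex)$ and $\rho_0({\rm Re}\,\zeta(iE)+Em(E)x)$ differ by $o(d_E)$ outside a set of vanishing measure. Both functions obey Eq. (10) with $q=p>2$, and Hölder's inequality makes their difference $o(d_E)$ in mean square as well. The tails are controlled by Eq. (12) as before. In Eq. (15) we may therefore substitute

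$$\rho(\omega')\to\rho_0\big({\rm Re}\,\zeta(iE)+m(E)\,\omega'\big),\tag{20}$$

with a vanishing relative error.

For $\alpha<1/3$ we have $s>1$, and the condition for Eq. (19) holds. Equation (16) gives ${\rm Re}\,\zeta(iE)=\Delta+o(E)$. By dominated convergence it also gives

$$m(E)\to m^*=1+\int\frac{d\omega}\pi\frac{\Gamma_{T=0}(\omega)}{\omega^2}<\infty .$$

The vHs thus survives and sits at $\omega=-\Delta/m^*$. This is the pinning described in Ref. [5] for finite $m^*$, and we have now derived that $m^*$ is finite. On this point we agree with Ref. [7] rather than Ref. [6].

For the logarithm, Eq. (20) reduces at leading order to a constant. Since $\int d\omega_1d\omega_2\,W=(\omega^2+\pi^2T^2)/2$,

$$\Gamma(\omega)\simeq\frac\pi2u^2N^3\,(\omega^2+\pi^2T^2)\,\ln^3\frac1{\max(T,|\omega|,|\Delta|)} .\tag{21}$$

For $0<\alpha<1/3$ the substitution gives

$$\begin{aligned}\Gamma(\omega)&\simeq\pi u^2(m^*)^{-3\alpha}\,T^{2-3\alpha}\,\mathcal K\!\left(\frac\omega T,\frac\Delta{m^*T}\right),\\\mathcal K(x,y)&=\int dx_1dx_2\,\rho_s(y+x_1)\rho_s(y+x_2)\rho_s(y-x_3)\,W,\end{aligned}\tag{22}$$

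with $x_l=\omega_l/T$. In both cases a pure $T^2$ law holds for $T\ll|\Delta|/m^*$, with a coefficient proportional to $u^2\rho_0(\Delta)^3$. This identifies the crossover scale, which vanishes at the vHs.

Consider now $\alpha=1/3$ and $\Delta=O(T)$. Here $s=1$, so ${\rm Re}\,\zeta(iE)=O(E)$ and $r_E\asymp Em(E)$. Equation (17) becomes $\Gamma\asymp E/m(E)$. Define

$$J(E)=\int_E^{E_0}\frac{d\omega}{\omega\,m(\omega)} .$$

Since $m$ is a decreasing function, Eq. (16) gives $m(E)\ge cJ(E)\ge c\ln(E_0/E)/m(E)$. The mass therefore diverges as $E\to0$. The condition for Eq. (19) then holds, and ${\rm Re}\,\zeta(iE)$ is negligible beside $Em(E)$. So

$$\Gamma(\omega)\simeq\frac{\pi u^2T}{m(E)}\,\mathcal K(\omega/T,0).$$

As $x\to\pm\infty$ the integral defining $\mathcal K$ becomes a Dirichlet integral, and $\mathcal K(x,0)\simeq b\,N_\pm^2N_\mp|x|$. Here $b$ is the cube of Euler's gamma function at $2/3$. For $T\ll\omega\ll1$ this means

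$$\Gamma(\omega)+\Gamma(-\omega)\simeq\frac{2\pi g\,\omega}{m(\omega)},\qquad g=\tfrac12\,b\,u^2N_+N_-(N_++N_-).$$

We insert this in the integral for $m(E)$. The ranges $|\omega|<KE$ and $|\omega|>1/K$ contribute bounded amounts for any fixed $K$. Since $m$ diverges, $m(E)\simeq2gJ(E)$. It follows that $dJ^2/d\ln(1/E)=2J/m\to1/g$, and hence

$$m(E)\simeq2\sqrt{g\ln(1/E)},\qquad\Gamma(\omega)\simeq\frac{\pi u^2\,T\,\mathcal K(\omega/T,0)}{2\sqrt{g\ln(1/E)}} .\tag{23}$$

A monkey saddle has $N_+=N_-$. Setting $F(x)=\mathcal K(x,0)/bN_+^3$ then gives Eq. (2), with $F(x)\simeq|x|$ at large $|x|$. The function $\mathcal K$ is proportional to $\cosh(x/2)$ times a triple convolution of $|x|^{-1/3}/2\cosh(x/2)$. Expanding the last factor in exponentials and taking the Fourier transform, we get

$$F(x)=\frac{\cosh(x/2)}\pi\int_{-\infty}^\infty d\tau\,e^{-ix\tau}\left[2\,{\rm Re}\sum_{n=0}^\infty\frac{(-1)^n}{(n+\frac12-i\tau)^{2/3}}\right]^3 .\tag{24}$$

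This is the scaling function sought in Ref. [10]. Its prefactor is not constant, however. The scattering increases the mass, the larger mass reduces the low energy DOS, and this weakens the scattering by the factor $1/\sqrt{\ln(1/E)}$.

Finally let $1/3<\alpha<1/2$, again with $\Delta=O(T)$. The Schwarz–Pick inequality $|\zeta'(z)|\le{\rm Im}\,\zeta/{\rm Im}\,z$ gives $|d\ln r_E/d\ln E|\le1$. So $r_E$ changes by a bounded factor when $E$ is doubled. Equations (16) and (17) then give

$$r_E\ge Em(E)\ge\frac cE\int_E^{2E}\Gamma\,d\omega\ge cE^2r_E^{-3\alpha}.$$

Thus $r_E\ge cE^\lambda$, with $\lambda=2/(1+3\alpha)<1$, and Eq. (17) implies $\Gamma\le CE^{2-3\alpha\lambda}=CE^\lambda$. Using $s=\lambda$ in Eq. (16) gives the reverse bound $r_E\le CE^\lambda$. Therefore

$$\Gamma(\omega)\asymp E^{2/(1+3\alpha)} .\tag{25}$$

The resistivity now follows. As a function of $\epsilon$, $2\pi\Gamma A^2$ is a normalised peak of width $\Gamma$ centred at ${\rm Re}\,\zeta(\omega)$. For $|\omega|$ of order $T$, the estimate preceding Eq. (17) shows that $\zeta(\omega)\to0$ outside a vanishing fraction of frequencies. Moreover $r_E\le r_TE/T$, so Eq. (17) gives $\Gamma(\omega)\ge c\,\Gamma(0)$ for $|\omega|<E_0$. Dominated convergence in Eq. (7) then yields

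$$\frac1{\rho_{dc}}\simeq e^2\Phi(0)\int d\omega\left(-\frac{\partial f}{\partial\omega}\right)\frac1{\Gamma(\omega)} .\tag{26}$$

Inserting Eqs. (22), (23) and (25) proves the resistivity laws in *(iii)* and *(iv)*, and gives their amplitudes for $\alpha\le1/3$.

For the logarithm we use Eq. (21) and $\int d\omega\,(-\partial f/\partial\omega)/(\omega^2+\pi^2T^2)=1/12T^2$, and obtain

$$\rho_{dc}\simeq\frac{6\pi u^2N^3}{e^2\Phi(0)}\,T^2\ln^3\frac1{\max(T,|\Delta|)} .\tag{27}$$

For the $t$–$t'$ band with $|t'|<t/2$, set $X=\tan[(k_x-\pi)/2]$ and $Y=\tan(k_y/2)$. Then

$$\epsilon_{\vec k}=-2t(\cos k_x+\cos k_y)-4t'(\cos k_x\cos k_y+1)=\frac{4[(t-2t')Y^2-(t+2t')X^2]}{(1+X^2)(1+Y^2)} .$$

With $\bar t=\sqrt{t^2-4t'^2}$, the two saddle points together give $N=1/(2\pi^2\bar t)$. On each of the four arms of the Fermi line, $|v_x|=4\bar t\,|Y|/(1+Y^2)$ and $|dk_y|=2\,|dY|/(1+Y^2)$. Hence $\Phi(0)=(2\pi)^{-2}\oint|v_x|\,|dk_y|=4\bar t/\pi^2$, and Eq. (27) becomes Eq. (1).

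These results suggest why smaller exponents were seen earlier. The function $T^2\ln^3(T_0/T)$ has the local exponent $2-3/\ln(T_0/T)$. This equals $3/2$ near $T_0/400$ and $1$ near $T_0/20$, so it can imitate the fits of Refs. [5,7] over limited ranges. Our leading order result does not fix $T_0$, and this comparison is only indicative. Likewise, the factor $1/\sqrt{\ln(1/T)}$ would be hard to resolve in data such as those of Ref. [10].

Hlubina and Rice [16] argued that at weak coupling the regions far from the saddle points short out the anomalous scattering, leaving $\rho_{dc}\propto T^2\ln(1/T)$. A local self-energy has no such regions, and one might have hoped that it would retain a linear law. Equation (1) shows that it does not. It gives three logarithms instead of one because, without momentum conservation, all three intermediate states can lie near a saddle point. Our results therefore concern the local approximation, not the two dimensional model itself. They also refer to the paramagnetic solution, which an ordered phase may pre-empt.

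In conclusion, at every order of the skeleton expansion the low energy damping near a vHs with $\alpha<1/2$ reduces to one three particle integral with a finite vertex. Its self-consistent solution gives $T^2\ln^3(1/T)$ for an ordinary saddle and $T/\sqrt{\ln(1/T)}$ for a monkey saddle, with explicit amplitudes. No singularity in this class yields a linear resistivity as $T\to0$. We have not obtained the amplitude for $1/3<\alpha<1/2$, and the method does not reach $\alpha\ge1/2$, where $\rho_0$ is not square integrable. Convergence of the full series remains open.

---

[1] Z.-X. Shen and D. S. Dessau, Phys. Rep. **253**, 1 (1995); R. S. Markiewicz, J. Phys. Chem. Solids **58**, 1179 (1997).

[2] M. E. Barber *et al.*, Phys. Rev. Lett. **120**, 076602 (2018).

[3] A. Shtyk, G. Goldstein and C. Chamon, Phys. Rev. B **95**, 035137 (2017); N. F. Q. Yuan, H. Isobe and L. Fu, Nat. Commun. **10**, 5769 (2019).

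[4] A. Georges, G. Kotliar, W. Krauth and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).

[5] P. Majumdar and H. R. Krishnamurthy, *van Hove Singularity effects in Strongly Correlated Fermions*, arXiv preprint (April 1996). Their $\Gamma$ is our $\Gamma(0)/\pi$.

[6] R. Žitko, J. Bonča and Th. Pruschke, Phys. Rev. B **80**, 245112 (2009), arXiv:0908.0887. Their numerical test of the exponent is at $\alpha=1/2$.

[7] S. Schmitt, Phys. Rev. B **82**, 155126 (2010), arXiv:1005.3481.

[8] M. T. Glossop and D. E. Logan, Eur. Phys. J. B **13**, 513 (2000). For a symmetric impurity with hybridisation $\propto|\omega|^r$, $r<1/2$, they obtain $\Gamma\propto|\omega|^{2-3r}$ at $T=0$. This is the power counting that Eq. (13) turns into a bound.

[9] A. Haldar, S. Banerjee and V. B. Shenoy, Phys. Rev. B **97**, 241106(R) (2018), arXiv:1710.00842. For a quartic interaction their large $N$ self-energy has the form of our $M=2$ scheme.

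[10] J. Zang, J. Wang, J. Cano, A. Georges and A. J. Millis, Phys. Rev. X **12**, 021064 (2022), arXiv:2112.03080.

[11] J. M. Luttinger, Phys. Rev. **121**, 942 (1961); G. M. Eliashberg, Sov. Phys. JETP **14**, 886 (1962); K. Yamada, Prog. Theor. Phys. **53**, 970 (1975).

[12] E. Kozik, M. Ferrero and A. Georges, Phys. Rev. Lett. **114**, 156402 (2015).

[13] J. E. Littlewood, Proc. London Math. Soc. **23**, 481 (1925).

[14] W. T. Tutte, J. London Math. Soc. **36**, 221 (1961); C. St. J. A. Nash-Williams, *ibid.* **36**, 445 (1961). The splitting of quartic graphs into two spanning trees is familiar from the study of Feynman periods; see E. Panzer and K. Yeats, arXiv:2304.05299. Equation (11) is an inequality of Hölder–Brascamp–Lieb type.

[15] L. V. Keldysh, Sov. Phys. JETP **20**, 1018 (1965); R. L. Kobes and G. W. Semenoff, Nucl. Phys. B **260**, 714 (1985).

[16] R. Hlubina and T. M. Rice, Phys. Rev. B **51**, 9253 (1995).
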